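\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Pf}{P_{\mathsf{flat}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\bar d}

\title{Approximating the Distribution of the Median on Uncertain Data\\ with Relative Error in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If each of $n$ points in $\R^d$ independently takes one of $k$ locations, their geometric median is a random point with up to $k^n$ values. We show how to approximate its whole distribution, including events of probability $k^{-n}$, in polynomial time. Every possible median is moved by at most $\eps$ times its cost, and every resulting probability is found within a factor $1\pm\delta$. The algorithm is randomized and takes time $(nk/\eps)^{O(\min\{d,1/\eps^2\})}d^2/\delta^2$. So it is fully polynomial in each fixed dimension, and polynomial in arbitrary dimension for each fixed $\eps$. Its output has $k^{O(1/\eps^2)}$ points, independent of $n$ and $d$, and this size is tight up to the constant in the exponent. Beyond one dimension, earlier methods gave only additive error, or a support of size exponential in $d$ without probabilities. The technique also applies to regularized robust regression. For the Tukey median, the same task is NP-hard in $\R^4$.
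\end{abstract}

\section{Introduction}

A data set often holds several conflicting readings of each item, such as the positions reported for one person by different devices. One can treat each item as a random point that takes one of its $k$ readings. Since some readings are badly wrong, the data should be summarized by a robust estimator, and the standard choice in $\R^d$ is the geometric median. This median is now random too, and its distribution may have several distant modes.

Buchin, Phillips, and Tang~\cite{BPT} argued that this distribution is the right summary of the data, and asked how to approximate it. On the line they gave a full answer. There, $O(k/\eps)$ points cover every possible median up to $\eps$ times its cost, and the probabilities of these points can be computed exactly. In $\R^d$ they obtained two partial answers. One covers all medians with $O(k^d/\eps^d)$ points for fixed $d$, but assigns no probabilities. The other samples the data repeatedly. It has additive error, and it cannot tell an unlikely region from an impossible one.

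This leaves two questions. Does the distribution have a small representation when $d$ is large? And can its probabilities be computed with relative error, even in the plane? We answer both positively, with no assumption on the input.

The main obstacle is that the location of the geometric median is badly conditioned. The median of the four points $(0,\pm\sigma)$ and $(1,\pm\sigma')$ is $(\sigma/(\sigma+\sigma'),0)$, however small $\sigma,\sigma'>0$ are. So we cannot snap the input to a grid, and a point of nearly optimal cost need not be near the median.

\paragraph{Our Results.}
Our main result (Theorem~\ref{thm:main}) is an algorithm that outputs a weighted point set $T$. Every possible median is assigned to a point of $T$ within $\eps$ times its cost, and each weight is within a factor $1\pm\delta$ of the probability assigned to that point. The running time is
\[
(nk/\eps)^{O(\min\{d,\,1/\eps^2\})}\cdot d^2/\delta^2 .
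\]
The set $T$ has $k^{O(1/\eps^2)}$ points, whatever $n$ and $d$ are (Theorem~\ref{thm:size}). It is also never larger than the best cover of the same input at accuracy $\eps/8$. Some inputs require $k^{\Omega(1/\eps^2)}$ points (Theorem~\ref{thm:lower}), so the exponent $1/\eps^2$ is optimal for both the size and the time. The constants in our exponents are large, and we make no claim of practicality.

The proof has a geometric part and a counting part. Section~\ref{sec:locate} shows that, despite the bad conditioning, a few approximate sums over the points determine the location of the median. Section~\ref{sec:weights} computes the distribution of any estimator with this property. As a second application we treat regularized least absolute deviation regression (Theorem~\ref{thm:reg}). The choice of median matters: for the Tukey median the task is NP-hard with $d=4$, $k=3$ and $\eps=1/10$ (Theorem~\ref{thm:tukey}).

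\subsection{Model and Notation}

We use the model of~\cite{BPT}. The input is $\cP=\{P_1,\dots,P_n\}$, where each $P_i$ is a multiset of $k\ge2$ \emph{locations} in $\R^d$. The multiset of all $N=nk$ locations is $\Pf$. A \emph{traversal} $Q\Subset\cP$ picks one $q_i$ from each $P_i$. Unless stated otherwise, $\Pr$ refers to the uniform distribution on the $k^n$ traversals.

Let $\cost(x,Q)=\frac1n\sum_i\|x-q_i\|$. The \emph{geometric median} $m_Q$ minimizes this function, and $c_Q=\cost(m_Q,Q)$. The minimizer is unique unless $Q$ is collinear. In that case we take the $\lceil n/2\rceil$-th point of $Q$ in lexicographic order.

Let $\eps\in(0,1]$ and $\delta\in(0,\frac12]$. A set $T$ is an \emph{$\eps$-support} if it has a point within $\eps c_Q$ of every $m_Q$. An \emph{$(\eps,\delta)$-distribution} is a finite set $T$ with positive weights $w$ for which there is a randomized map $\varphi$ from traversals to $T$ with
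\[
\|\varphi(Q)-m_Q\|\le\eps c_Q\ \text{ always},\qquad
w(t)=(1\pm\delta)\Pr[\varphi(Q)=t]\ \text{ for all }t\in T .
\]
If $B_Q$ is the ball of radius $\eps c_Q$ around $m_Q$, then simultaneously for all sets $S\subseteq\R^d$,
\[
(1-\delta)\Pr[B_Q\subseteq S]\ \le\ w(T\cap S)\ \le\ (1+\delta)\Pr[B_Q\cap S\neq\emptyset].
\]
A family of traversals is \emph{$\eps$-separated} if $\|m_Q-m_{Q'}\|>\eps\max\{c_Q,c_{Q'}\}$ for any two members. Such a family is no larger than any $(\eps/2)$-support.

We write $\db=\min\{d,1/\eps^2\}$. Running times refer to a real RAM with square roots, exponentials and uniform random numbers. Exponentials and rounding are applied only to numbers of polynomial magnitude.

We will use Maurey's lemma~\cite{Pisier}. \emph{If $v_1,\dots,v_n$ are vectors in a Euclidean space and $\sum_i\|v_i\|\le A$, then $\sum_iv_i$ is within $A/\sqrt s$ of an average of $s$ vectors from $\{0\}\cup\{Av_i/\|v_i\| : v_i\ne0\}$.} To see this, draw $s$ times, choosing $Av_i/\|v_i\|$ with probability $\|v_i\|/A$ and $0$ otherwise, and compute the variance.

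\subsection{Related Work}

Much of the work on uncertain points concerns expected values, for instance of clustering costs~\cite{CM} or of spanning trees and matchings~\cite{HL}. J{\o}rgensen, L\"offler, and Phillips~\cite{JLP} approximate distributions with additive error by sampling. They also compute exact distributions for LP-type problems, where a few points determine the answer. The geometric median depends on all the points. For regression, Zhu et al.~\cite{ZFGS} compute a region that encloses all possible models. We know of no earlier relative-error algorithm for the distribution of the geometric median with $d\ge2$.

Dimension-free approximations of the \emph{cost} of a median are well understood~\cite{BHI,CKP}, but they do not control its location. Adiprasito et al.~\cite{ABMT} give dimension-free weak nets whose error scales with the diameter of the input. Our counting of tuples in Section~\ref{sec:size} follows the greedy argument for weak nets~\cite{ABFK}. Cohen et al.~\cite{CLMPS} observed that the Hessian of a smoothed median objective has at most one bad direction, and Section~\ref{sec:locate} builds on this observation.

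Section~\ref{sec:weights} draws on Dyer's use of rounding and dynamic programming for counting~\cite{Dyer}, on maximum entropy distributions~\cite{BH,SV}, on pipage rounding~\cite{AS}, and on the Karp--Luby estimator for unions~\cite{KLM}. We prove the versions that we need.

\section{Bounding the Size of the Support}\label{sec:size}

A small sample of a traversal does not determine its median. We show that it does leave only $O(1/\eps)$ possibilities.

\begin{theorem}\label{thm:size}
For every $n$ and $d$, an $\eps$-separated family of traversals has at most $k^{O(1/\eps^2)}$ members. Hence there is an $\eps$-support of this size.
\end{theorem}

\begin{proof}
For the second claim, scan the traversals by increasing cost, and keep $Q$ if no median kept so far is within $\eps c_Q$ of $m_Q$. The kept family is $\eps$-separated, and its medians form an $\eps$-support.

For the first claim, let $s=\lceil(2048/\eps)^2\rceil$ and $\beta=2/\sqrt s\le\eps/1024$. For each $Q$ in the family, fix subgradients $u_i$ of $\|\cdot-q_i\|$ at $m_Q$ with $\sum_iu_i=0$. Call an $s$-tuple of locations of $Q$ \emph{good} for $Q$ if the average of its vectors $u_i$ has norm at most $\beta$, and its average distance to $m_Q$ is at most $4c_Q$. By Markov's inequality, a random tuple fails each condition with probability at most $1/4$. So at least $n^s/2$ of the $(nk)^s$ tuples in $\Pf$ are good for $Q$. It suffices to show that one tuple is good for $O(1/\eps)$ members.

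Fix a tuple $p_1,\dots,p_s$ and let $f(x)=\frac1s\sum_j\|x-p_j\|$. Let $Y$ be the set of medians of the members for which it is good. Take distinct $x,y\in Y$, let $w=(y-x)/\|y-x\|$, let $u_j$ be the chosen subgradient at $x$ for $p_j$, and let $v_j=y-p_j$. Then
\[
\|y-x\|^2\big(1-\ip{u_j}{w}^2\big)=\|v_j\|^2-\ip{u_j}{v_j}^2\le2\|v_j\|\big(\|v_j\|-\ip{u_j}{v_j}\big).
\]
The equality holds since either $p_j=x$, or $u_j$ is a unit vector parallel to $x-p_j$. The average over $j$ of $\|v_j\|-\ip{u_j}{v_j}$ is $f(y)-f(x)-\ip{\frac1s\sum_ju_j}{y-x}$. This is at most $2\beta\|y-x\|$, because $f$ also has a subgradient of norm at most $\beta$ at $y$. By Cauchy--Schwarz and separation,
\[
\frac1s\sum_j\sqrt{1-\ip{u_j}{w}^2}\le\sqrt{\frac{4\beta f(y)}{\|y-x\|}}\le\sqrt{\frac{16\beta}{\eps}}\le\frac18 .
\]
If $\|u\|\le1$, the sine of the angle between unit vectors $w,w'$ is at most $\sqrt{1-\ip uw^2}+\sqrt{1-\ip u{w'}^2}$. So two lines that join $x$ to other points of $Y$ make an angle with sine at most $1/4$. Therefore any two lines spanned by $Y$ make an angle with sine at most $1/2$. Projecting $Y$ onto one such line shrinks distances by a factor of at most $2$.

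Let $x^*$ minimize $f$, and let $c=f(x^*)$. Each $x\in Y$ has $\|x-x^*\|-c\le f(x)\le c+\beta\|x-x^*\|$, so $\|x-x^*\|\le4c$. Each member $Q$ under consideration has $c\le4c_Q$, so the points of $Y$ are more than $\eps c/4$ apart. After projection they are more than $\eps c/8$ apart in an interval of length $8c$. Thus $|Y|\le1+64/\eps$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\eps\le1/6$ and $b=\lfloor1/(9\eps^2)\rfloor$. For every $k\ge2$ and every multiple $n$ of $b$, there is an input in $\R^{bk}$ whose $\eps$-supports all have $k^{\Omega(1/\eps^2)}$ points.
\end{theorem}

\begin{proof}
Split an orthonormal basis into $b$ uncertain points, and take $n/b$ copies of each. A word in $[k]^b$ gives a traversal in which all copies agree. By symmetry its median is its centroid, and its cost is less than $1$. Two words that differ in at least $b/4$ places give medians at distance at least $1/\sqrt{2b}>2\eps$. The Gilbert--Varshamov bound supplies $k^{\Omega(b)}$ words that pairwise differ this much.
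\end{proof}

\begin{remark}
With $n=b$ and $k\ge1/\eps$, writing the output already takes $(nkd/\eps)^{\Omega(1/\eps^2)}$ time.
\end{remark}

\section{Locating the Median from a Few Sums}\label{sec:locate}

For a function $f$ on $\Pf$, write $f(Q)=\sum_if(q_i)$. A \emph{sketch} consists of functions $f_1,\dots,f_r:\Pf\to\R_{\ge0}$, a function $X:\Pf\to\R^D$, and accuracies $\eta,\alpha\in(0,1]$. A traversal $Q'$ \emph{matches} $Q$ under the sketch if
\[
|f_j(Q')-f_j(Q)|\le\eta f_j(Q)\ \text{ for all }j,\qquad
\|X(Q')-X(Q)\|\le\alpha\sum_i\|X(q_i)\| .
\]
The exponent of our running time will be $O((r+1)/\alpha^2)$. So we can afford very accurate scalar sums, but only a rough vector sum. In this section we list sketches such that, for every $Q$, one of them forces all matching traversals to have their median near $m_Q$.

Throughout the section, $\gamma>0$ is a small absolute constant that is fixed in the proof of Theorem~\ref{thm:sketch}. The constants hidden in bounds of the form $O(\gamma\,\cdot)$ do not depend on $\gamma$.

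\subsection{Smoothing the Cost}

Fix a traversal $Q$ and a scale $h>0$. For $x\in\R^d$ define
\[
a_i=\frac{h}{\max\{h,\|x-q_i\|\}},\qquad u_i=\frac{a_i(x-q_i)}{h},
\]
\[
g=\sum_iu_i,\qquad L=\sum_ia_i,\qquad U=\sum_ia_iu_iu_i^{T}.
\]
These are continuous in $x$, and $a_i,\|u_i\|\le1$. The vector $g$ is the gradient of the convex function $\sum_i\psi(\|x-q_i\|)$. Here $\psi$ is Huber's loss~\cite{Huber}, which equals $t^2/(2h)$ for $|t|\le h$ and $|t|-h/2$ otherwise. These smoothed quantities control the true median.

\begin{lemma}\label{lem:ray}
Suppose that at $x$ we have $\ip gw+\frac38(L-w^TUw)>0$ for every unit vector $w$. Then $\|m_Q-x\|\le3h$.
\end{lemma}

\begin{proof}
Scale so that $h=1$. By convexity it suffices to show, for each unit $w$, that $\sum_i\|x+tw-q_i\|$ has positive right derivative at $t=3$. Let $p=x-q_i$ and $\phi=\ip{u_i}{w}$. We show that term $i$ has right derivative at least $\phi+\frac38a_i(1-\phi^2)$. Summing over $i$ then finishes the proof.

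Suppose $\|p\|\ge1$, and let $v=p+3w$. Then $\|v\|\le4\|p\|$, so
\[
9(1-\phi^2)=\|v\|^2-\ip{u_i}{v}^2\le8\|p\|\big(\|v\|-\ip{u_i}{v}\big).
\]
The derivative is at least the secant slope $\frac13(\|v\|-\|p\|)=\phi+\frac13(\|v\|-\ip{u_i}{v})$, which gives the claim.

Suppose $\|p\|<1$. Then $a_i=1$ and $u_i=p$, and the derivative is
\[
\Big(1+\frac{\|p\|^2-\phi^2}{(3+\phi)^2}\Big)^{-1/2}\ge1-\frac{1-\phi^2}{8}\ge\phi+\frac38(1-\phi^2).\qedhere
\]
\end{proof}

The matrix $LI-U$ has at most one eigenvalue below $L/2$, and we treat that direction separately. An \emph{axis} $e$ is a unit vector or the zero vector. Given an axis, define
\[
\Pi=I-ee^T,\qquad V=\sum_ia_i\|\Pi u_i\|^2,\qquad \mu=L-e^TUe=\sum_ia_i\big(1-\ip{u_i}{e}^2\big).
\]
Let $\theta=\sqrt{V/L}$ if $e\ne0$, and $\theta=1$ if $e=0$. One may think of $\theta$ as the typical angle between the points and the axis. It can be arbitrarily small. In all cases
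\begin{equation}\label{eq:order}
V\le\theta^2L\le\mu\le L .
\end{equation}
If $h\ge\eps c_Q/2$ and $\|x-m_Q\|\le5h$, then at $x$ we have
\begin{equation}\label{eq:mass}
\sum_i\frac1{a_i}\le\frac{8n}{\eps},\qquad L\ge\frac{\eps n}{8},\qquad \sum_i\|\Pi u_i\|\le\frac{8\theta L}{\eps}.
\end{equation}
The first bound follows from $1/a_i\le1+\|x-q_i\|/h$. The other two follow from the Cauchy--Schwarz inequalities $n^2\le L\sum_i1/a_i$ and $(\sum_i\|\Pi u_i\|)^2\le V\sum_i1/a_i$.

The last bound in~\eqref{eq:mass} is what overcomes the conditioning. We will need $\Pi g$ only up to an error of about $\theta L$. So accuracy $\alpha\approx\eps$ suffices for this vector sum, no matter how small $\theta$ is.

\begin{lemma}\label{lem:perturb}
Let $L$, $\Pi$ and $\theta>0$ belong to a point $x$ and an axis $e$. Let $x'$ be a point and $e'$ an axis with
\[
\|x'-x\|=O(\gamma h),\qquad\|\Pi(x'-x)\|=O(\gamma\theta h),\qquad\|e'-e\|=O(\gamma\theta).
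\]
Passing from $(x,e)$ to $(x',e')$ changes $L$ and $\theta$ by factors $1\pm O(\gamma)$. It changes $\Pi Ue$ by $O(\gamma\theta L)$, and $\Pi U\Pi$ by $O(\gamma L)$ in Frobenius norm. Moreover, $\|g(x')-g(x)\|=O(\gamma L)$ and $\|\Pi(g(x')-g(x))\|=O(\gamma\theta L)$.
\end{lemma}

\begin{proof}
Let $h=1$ and $\sigma_i=\|\Pi u_i\|+\theta$. By~\eqref{eq:order}, $\sum_ia_i\sigma_i^2\le4\theta^2L$, and hence $\sum_ia_i\sigma_i\le2\theta L$. Since $|1/a_i'-1/a_i|=O(\gamma)$, we have $a_i'/a_i=1\pm O(\gamma a_i)$. Also $u_i'=(a_i'/a_i)u_i+a_i'(x'-x)$ and $\|\Pi'-\Pi\|=O(\gamma\theta)$. Therefore
\[
\|u_i'-u_i\|=O(\gamma a_i),\qquad\|\Pi(u_i'-u_i)\|=O(\gamma a_i\sigma_i),\qquad\|\Pi'u_i'-\Pi u_i\|=O(\gamma\sigma_i).
\]
So the $i$th term of $V$ changes by $O(\gamma a_i\sigma_i^2)$, that of $\Pi Ue=\sum_ia_i\ip{u_i}{e}\Pi u_i$ by $O(\gamma a_i\sigma_i)$, and those of $L$ and $\Pi U\Pi$ by $O(\gamma a_i)$. Now sum over $i$.
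\end{proof}

\subsection{Certifying a Location}

A \emph{frame} $(h,z,e)$ consists of a scale, a point and an axis. Let $z^\pm=z\pm\gamma he$. The frame \emph{certifies $Q$ with tolerance $\kappa$} if the following hold.
\begin{itemize}
\item[(C1)] At $z$ we have $\theta>0$, $\ \|\Pi g\|\le\kappa\theta L$, $\ \|\Pi Ue\|\le\kappa\theta L$, and $\|\Pi U\Pi\|_F\le(\frac12+\kappa)L$.
\item[(C2)] At $z^+$ we have $\ip ge\ge-\kappa\mu$, and at $z^-$ we have $\ip ge\le\kappa\mu$.
\end{itemize}

\begin{lemma}\label{lem:sound}
There is an absolute constant $\kappa_0>0$ with the following property. If $\gamma\le\kappa_0$ and $(h,z,e)$ certifies $Q$ with tolerance $\kappa_0$, then $\|m_Q-z\|\le4h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:perturb}, (C1) holds with tolerance $O(\kappa_0)$ at every point of the segment $z^-z^+$. In particular $\mu>0$ there. By (C2) and continuity, some point $x$ of the segment has $|\ip ge|\le\kappa_0\mu$. We work at $x$.

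Let $w$ be a unit vector and $y=\|\Pi w\|$. Then $w=\ip we e+\Pi w$ and $\ip we^2=1-y^2$, so
\begin{align*}
L-w^TUw&=(1-y^2)\mu+y^2L-w^T\Pi U\Pi w-2\ip we\ip{\Pi Ue}{w}\\
&\ge(1-y^2)\mu+\big(\tfrac12-O(\kappa_0)\big)y^2L-O(\kappa_0)\theta Ly .
\end{align*}
Let $S=\mu+y^2L>0$. By~\eqref{eq:order}, $(1-y^2)\mu+\frac12y^2L\ge S/4$ and $\theta Ly\le S/2$. Thus $L-w^TUw\ge(\frac14-O(\kappa_0))S$, while $|\ip gw|\le\kappa_0\mu+O(\kappa_0)\theta Ly=O(\kappa_0)S$. For small $\kappa_0$, Lemma~\ref{lem:ray} gives $\|m_Q-x\|\le3h$.
\end{proof}

\begin{lemma}\label{lem:frames}
We can list $(N/\eps)^{O(\db)}$ frames such that every non-collinear traversal $Q$ is certified with tolerance $O(\gamma)$ by a listed frame with $\eps c_Q/2\le h\le\eps c_Q$.
\end{lemma}

\begin{proof}
Let $J$ be an integer that is a large enough constant times $n^3/\eps^2$. We list all frames of the following form.
\begin{itemize}
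\item $h=\eps2^{-j}\|p-p'\|>0$ for two locations $p,p'$ and an integer $0\le j\le\lceil\log_2n\rceil$.
\item $z$ is a convex combination of $O(\db)$ locations, with coefficients in $\frac1J\mathbb Z$.
\item $e$ is zero, or is the direction of a vector $\sum_j\beta_j(z-p_j)$ with $\lceil2/\gamma^2\rceil$ terms, where $p_j\in\Pf$ and $\beta_j\in\frac1J\mathbb Z\cap[-1,1]$.
\end{itemize}
Fix $Q$. Since $\operatorname{diam}(Q)/n\le c_Q\le\operatorname{diam}(Q)$, a suitable $h$ is listed. Scale so that $h=1$.

\emph{An ideal frame.} Let $z^*$ minimize the smoothed cost, so $g(z^*)=0$. Until the last step, all quantities are taken at $z^*$. As $Q$ is not collinear, $L-w^TUw>0$ for all unit $w$. Lemma~\ref{lem:ray} gives $\|z^*-m_Q\|\le3$, so~\eqref{eq:mass} applies.

Let $\lambda$ be the largest eigenvalue of $U$, and note that $\operatorname{tr}U\le L$. If $\lambda\le L/4$, let $e^*=0$; then $\|U\|_F^2\le\lambda L\le L^2/4$. Otherwise let $e^*$ be a unit eigenvector for $\lambda$; the squares of the other eigenvalues then sum to at most $\lambda(L-\lambda)\le L^2/4$. Let $\Pi^*$ and $\theta$ belong to $e^*$. In both cases $\theta>0$, $\Pi^*Ue^*=0$ and $\|\Pi^*U\Pi^*\|_F\le L/2$.

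We approximate $z^*$ and $e^*$ in the Euclidean norm
\[
\|v\|_*=\big(\ip v{e^*}^2+\|\Pi^*v\|^2/\theta^2\big)^{1/2}\ \ge\ \|v\| .
\]
By~\eqref{eq:mass}, $\sum_i(a_i+\|u_i\|_*)\le17L/\eps$, and $\|q_i-z^*\|_*=\|u_i\|_*/a_i\le136n^2/\eps^2$.

\emph{The point.} The vectors $(a_i,u_i)$ sum to $(L,0)$. Maurey's lemma gives coefficients $t_i\ge0$, of which $O(1/\eps^2)$ are nonzero, with $\sum_it_ia_i\ge L/2$ and $\|\sum_it_iu_i\|_*\le\gamma L/8$. Since $u_i=a_i(z^*-q_i)$, the convex combination $\sum_it_ia_iq_i/\sum_it_ia_i$ is within $\gamma/4$ of $z^*$ in $\|\cdot\|_*$. If $d\le1/\eps^2$, we instead use Carath\'eodory's theorem to write $z^*=\sum_ia_iq_i/L$ as a convex combination of $d+1$ points of $Q$. In either case, rounding the coefficients gives a listed $z$ with $\|z-z^*\|_*\le\gamma/2$.

\emph{The axis.} If $e^*=0$, take $e=0$. Otherwise pick $i$ with probability $a_i/L$. The random vector $\ip{u_i}{e^*}u_i$ has mean $(\lambda/L)e^*$, and its mean squared $*$-norm is at most $1+V/(\theta^2L)=2$. So some average of $\lceil2/\gamma^2\rceil$ of its values is within $\gamma$ of the mean. This average has the form $\sum_j\beta_j(z^*-q_{i_j})$ with $\sum_j|\beta_j|\le1$. Replacing $z^*$ by $z$ and rounding the $\beta_j$ gives a vector $v$ with $\|v-(\lambda/L)e^*\|_*\le2\gamma$. As $\lambda/L>1/4$, the listed axis $e=v/\|v\|$ has $\|e-e^*\|=O(\gamma\theta)$.

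\emph{The conditions.} Lemma~\ref{lem:perturb} applies from $(z^*,e^*)$ to $(x,e)$ for each $x\in\{z,z^+,z^-\}$. With $\Pi=I-ee^T$ it gives
\[
\|\Pi g(x)\|\le\|\Pi^*g(x)\|+O(\gamma\theta)\|g(x)\|=O(\gamma\theta L),
\]
and it gives the rest of (C1) directly. Condition (C2) is trivial if $e=0$. Otherwise, since $g$ is the gradient of a convex function and vanishes at $z^*$,
\[
0\le\ip{g(z^+)}{z^+-z^*}=\ip{g(z^+)}{e}\ip{z^+-z^*}{e}+\ip{\Pi g(z^+)}{\Pi(z-z^*)}.
\]
Here $\ip{z^+-z^*}{e}\ge\gamma/2$, and the last term is $O(\gamma\theta L)\cdot O(\gamma\theta)$. So $\ip{g(z^+)}{e}\ge-O(\gamma\theta^2L)\ge-O(\gamma)\mu(z^+)$, by~\eqref{eq:order} at $z^+$. The argument for $z^-$ is symmetric.
\end{proof}

\subsection{Building the Sketches}

\begin{theorem}\label{thm:sketch}
In $(N/\eps)^{O(\db)}d^2$ time we can build a list of sketches, each with $(r+1)/\alpha^2=O(\db)$, $\eta=\Omega(\eps/n)$, $\alpha=\Omega(\eps)$ and $D=O(d^2)$, with the following property. For every $Q\Subset\cP$ there is a listed sketch under which every $Q'$ matching $Q$ satisfies
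\[
\|m_{Q'}-m_Q\|\le8\eps c_Q\qquad\text{and}\qquad|c_{Q'}-c_Q|\le8\eps c_Q .
\]
In the same time, a deterministic procedure finds $m_Q$ and $c_Q$ for a given $Q$, each with error at most $4\eps c_Q$.
\end{theorem}

\begin{proof}
Set $\eta=\gamma\eps/n$. Since $\eta n<1$, matching preserves sums of indicator functions exactly.

For each pair of locations $z,z'$ we list a sketch with $X=0$ and $\alpha=1$. Its scalars are $\|p-z\|$ and the indicators that $p$ is outside the affine hull of $z,z'$, lexicographically before $z$, and lexicographically after $z$. If $Q$ is collinear, take $z=m_Q$ and let $z'$ be the point of $Q$ farthest from it. Then every matching $Q'$ is collinear, has median $z$, and has cost $(1\pm\eta)c_Q$.

Next we list one sketch for each frame $(h,z,e)$ of Lemma~\ref{lem:frames}. For a location $p$, define $a$ and $u$ as we defined $a_i$ and $u_i$ for $q_i$, and let $\chi$ be the indicator of $\ip ue>0$. The scalars are
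\begin{itemize}
\item at $z$: $\ \|p-z\|$, $\ a$, and $a\|\Pi u\|^2$;
\item at each of $z^\pm$: $\ a(1-\ip ue^2)$, $\ \chi$, $\ \chi(1-|\ip ue|)$, and $(1-\chi)(1-|\ip ue|)$.
\end{itemize}
The vector, evaluated at $z$, is
\[
X=\big(\Pi u,\ \ a\ip ue\Pi u,\ \ a(\Pi u)(\Pi u)^T\big),\qquad\text{with }\alpha=\gamma\eps .
\]

Let $Q$ be non-collinear, take its frame from Lemma~\ref{lem:frames}, and let $Q'$ match $Q$. For small $\gamma$, Lemma~\ref{lem:sound} gives $\|m_Q-z\|\le4h$. So~\eqref{eq:mass} holds for $Q$ at $z$ and $z^\pm$.

At $z$, the values of $L$ and $\theta$ for $Q'$ are within factors $1\pm O(\eta)$ of those for $Q$. Also $\sum_i\|X(q_i)\|\le\sqrt3\sum_i\|\Pi u_i\|\le14\theta L/\eps$. Hence $X(Q)=(\Pi g,\Pi Ue,\Pi U\Pi)$ and $X(Q')$ differ by $O(\gamma\theta L)$. So $Q'$ satisfies (C1) with tolerance $O(\gamma)$.

At $z^\pm$, the value of $\mu$ changes by a factor $1\pm\eta$. We have
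\[
\ip ue=(2\chi-1)-\chi(1-|\ip ue|)+(1-\chi)(1-|\ip ue|),
\]
and the sum of $\chi$ does not change. So $\ip ge$ changes by at most
\[
\eta\sum_i\big(1-|\ip{u_i}{e}|\big)\le\eta\,\mu\max_i\frac1{a_i}\le8\gamma\mu .
\]
Thus $Q'$ satisfies (C2) with tolerance $O(\gamma)$.

If $d\le1/\eps^2$, we modify the sketch. We remove $\Pi u$ from $X$, add the positive and negative parts of its coordinates as $2d$ scalars, and set $\alpha=\gamma$. The error in $\Pi g$ is then at most $\eta\sum_i\|\Pi u_i\|=O(\gamma\theta L)$. The rest of $X$ has $\sum_i\|X(q_i)\|\le2\sum_ia_i\|\Pi u_i\|\le2\theta L$. So the same conclusions hold.

Now fix $\gamma$ so small that all these tolerances are at most $\kappa_0$. By Lemma~\ref{lem:sound}, both $m_Q$ and $m_{Q'}$ are within $4h\le4\eps c_Q$ of $z$. It follows that $\cost(z,Q)-c_Q$ and $\cost(z,Q')-c_{Q'}$ both lie in $[0,4h]$. Hence $|c_{Q'}-c_Q|\le4h+\eta\,\cost(z,Q)\le8\eps c_Q$.

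The procedure solves a collinear $Q$ exactly. Otherwise, among the listed frames that certify $Q$ with tolerance $\kappa_0$, it takes the first one with smallest $h$, and returns $z$ and $\cost(z,Q)$. This frame has $h\le\eps c_Q$, and Lemma~\ref{lem:sound} bounds the error.
\end{proof}

\section{A Randomized Algorithm to Assign the Weights}\label{sec:weights}

The results of this section apply to any estimator that is determined by sketches. We first replace the uniform distribution on traversals by one under which every possible value of a sketch is seen often, up to matching. Then we recover the true probabilities by importance sampling.

\subsection{Sampling Unlikely Traversals}

We need a form of pipage rounding.

\begin{lemma}\label{lem:round}
For $b=1,\dots,m$, let $(x_b,y_b)$ be a random element of $\R^D\times\R$ with finite support and $\|x_b\|\le\rho$. One can choose a value $(x_b^\circ,y_b^\circ)$ in each support so that
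\[
\sum_by_b^\circ\ge\sum_b\Ex y_b\qquad\text{and}\qquad\Big\|\sum_bx_b^\circ-\sum_b\Ex x_b\Big\|\le\rho(\sqrt{2m}+2).
\]
\end{lemma}

\begin{proof}
We modify the $m$ distributions. While two of them are not point masses, pick two atoms in each. Shifting mass within these two pairs has two degrees of freedom, so some line of shifts preserves $\sum_b\Ex y_b$. The feasible shifts on this line form a segment with zero in its interior. Jump to one of its endpoints at random, with mean zero. This removes an atom, so the process ends.

The current means $\bar x_b$ are martingales, and only two of them change in a step. So each step has $\|\sum_b\Delta\bar x_b\|^2\le2\sum_b\|\Delta\bar x_b\|^2$. Martingale increments are orthogonal, so the total change of $\sum_b\bar x_b$ has mean squared norm at most $2m\rho^2$. Take an outcome that is no worse than this. In the at most one remaining distribution, choose the atom with largest $y$. This moves the sum by at most $2\rho$.
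\end{proof}

\begin{theorem}\label{thm:cover}
For every sketch there are a number $M=(N/(\eta\alpha))^{O((r+1)/\alpha^2)}$ and a distribution $\pi$ on traversals with the following property. Every $Q\Subset\cP$ belongs to a set $G$ of traversals matching $Q$ such that
\[
\pi(Q')\ge\frac1{M|G|}\qquad\text{for all }Q'\in G .
\]
We can construct $\pi$, sample from it and evaluate it in $O(MD)$ time.
\end{theorem}

\begin{proof}
Let $B=\lceil C/\alpha^2\rceil$ for a large constant $C$, and let $\beta=1/\sqrt B$. By decreasing $\eta$ we may assume $\eta\le1/B$. Add the scalar $f_0=\|X\|$. For a fixed $Q$ we will describe a suitable distribution by a short string. At the end we mix the distributions of all possible strings.

\emph{Step 1: a product class.}
Let $F_j=\max_if_j(q_i)$ for $0\le j\le r$. A location $p$ is \emph{allowed} if $f_j(p)\le F_j$ for all $j$. Its $j$th \emph{label} is $\lfloor nf_j(p)/(\eta F_j)\rfloor$, or $0$ if $F_j=0$. If two choices of allowed locations on the same indices have equal label sums, then their sums of $f_j$ differ by at most $\eta F_j\le\eta f_j(Q)$.

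Let $A=f_0(Q)$. For each $j\in[B]$, mark the first index at which the prefix sum of the $f_0(q_i)$ reaches $jA/B$. The unmarked indices form $m\le B+1$ intervals, called \emph{blocks}. On each block the $f_0(q_i)$ sum to at most $A/B$. Let $\cC$ be the class of traversals that use only allowed locations, agree with $Q$ at the marked indices, and have the same label sums as $Q$ on every block. It is a product over the blocks, and all its members satisfy the scalar conditions for matching $Q$.

If $A=0$, then $X$ vanishes on $\cC$, and we take $G=\cC$ with the uniform distribution. Otherwise scale $X$ so that $\max_{Q'\in\cC}f_0(Q')=1$. Then $\frac12\le A\le1$. For every member of $\cC$, the sum $X_b$ of $X$ over block $b$ has norm at most $A/B+\eta A\le2/B$. A member $Q'$ matches $Q$ if $\|X(Q')-X(Q)\|\le\alpha/2$.

\emph{Step 2: tilting.}
By Maurey's lemma, there is an average $t$ of $B$ vectors, each zero or of the form $X(p)/\|X(p)\|$, with $\|t-X(Q)\|\le\beta$. For $\lambda\in\R^D$ define a distribution on $\cC$ and a potential by
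\[
\pi_\lambda(Q')=\frac{e^{\ip\lambda{X(Q')-t}}}{Z(\lambda)},\qquad\Phi(\lambda)=\ln Z(\lambda)+2\beta\sqrt{1+\|\lambda\|^2},
\]
where $Z(\lambda)$ is the normalizing sum. A dynamic program over each block, whose states are the label sums so far, computes the scaling above, $Z(\lambda)$ and $\Ex_{\pi_\lambda}X$. It also samples from $\pi_\lambda$.

The term of $Q$ in $Z$ shows that $\Phi(\lambda)\ge\beta\|\lambda\|$. Also $\Phi(0)\le2N$. The Hessian of $\ln Z$ is the covariance of $X$, so the Hessian of $\Phi$ has norm at most $3$. Run gradient descent from $0$ with step size $1/3$. Each step decreases $\Phi$ by at least $\|\nabla\Phi\|^2/6$. So within $12NB$ steps we reach a $\lambda$ with $\|\nabla\Phi(\lambda)\|\le\beta$ and $\|\lambda\|\le2N/\beta$. Fix the first such $\lambda$. The vector
\[
v=\Ex_{\pi_\lambda}X-t=\nabla\Phi(\lambda)-\frac{2\beta\lambda}{\sqrt{1+\|\lambda\|^2}}
\]
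satisfies $\|v\|\le3\beta$ and $\ip\lambda v\le2-\beta\|\lambda\|$. The entropy of $\pi_\lambda$ is $H=\ln Z(\lambda)-\ip\lambda v$. Therefore
\begin{equation}\label{eq:entropy}
\pi_\lambda(Q)\ge e^{-\beta\|\lambda\|}/Z(\lambda)\ge e^{-H-2}.
\end{equation}

\emph{Step 3: about $e^H$ traversals match $Q$.}
Under $\pi_\lambda$ the blocks are independent. Define the \emph{level} of block $b$ as $\lfloor\ip\lambda{X_b}\rfloor$. It takes at most $R=5N/\beta$ values. As functions of the level, let $x_b$ be the conditional mean of $X_b$, and let $y_b$ be the logarithm of the number of choices for the block with that level. The chain rule for entropy gives $H\le m\ln R+\sum_b\Ex y_b$.

Discard the levels of probability less than $\zeta=\beta/(RN)$, and condition each block on the others. This changes each distribution by at most $\beta/N$ in total variation. So it changes $\sum_b\Ex x_b$ by $O(\beta)$, and $\sum_b\Ex y_b$ by at most $(\beta/N)\,n\ln k\le1$. Now use Lemma~\ref{lem:round}, with $\rho=2/B$, to choose one level for each block. Let $\Lambda\subseteq\cC$ be the set of traversals with these levels. Then
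\[
|\Lambda|\ge e^{H-1}R^{-m},\qquad\pi_\lambda(\Lambda)\ge\zeta^m,\qquad\big\|\Ex_{\pi_\lambda}[X\mid\Lambda]-X(Q)\big\|=O(\beta).
\]
Conditioned on $\Lambda$ the blocks remain independent, so $X$ has variance at most $m(2/B)^2=O(\beta^2)$. Let $G_0$ be the set of members of $\Lambda$ that match $Q$. For large $C$, Chebyshev's inequality gives $\pi_\lambda(G_0)\ge\frac12\pi_\lambda(\Lambda)$.

On $\Lambda$ the values of $\pi_\lambda$ differ by a factor of at most $e^m$. Hence $|G_0|\ge\frac12e^{-m}|\Lambda|$. Together with~\eqref{eq:entropy} we obtain
\[
\pi_\lambda(Q')\ge\frac{(\zeta/e)^m}{2|G_0|}\ \text{ for }Q'\in G_0,\qquad
\pi_\lambda(Q)\ge\frac{(eR)^{-m}}{2e^3|G_0|}.
\]
We take $G=G_0\cup\{Q\}$.

\emph{Step 4: mixing.}
The distribution $\pi_\lambda$ is determined by the values $F_j$, the marked locations, the label sums of the blocks, and $t$. The number of such strings is at most
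\[
N^{r+1}\,(N+1)^{2B}\,(n^2/\eta+1)^{(r+1)(B+1)} .
\]
We try them all, and drop those for which the class is empty or the descent does not stop in time. Let $\pi$ be the uniform mixture of the remaining distributions. The number of strings and the losses in Step 3 are all of the form claimed for $M$.
\end{proof}

\subsection{Estimating the Probabilities}

Consider any estimator $Q\mapsto m_Q\in\R^d$ with a scale $c_Q\ge0$. The definitions of supports, distributions and separated families carry over. Write $\xi_Q=(m_Q,c_Q)$, with the norm $\|(x,c)\|=\max\{\|x\|,|c|\}$, and let $\nu=\eps/100$. We assume that we have:
\begin{itemize}
\item[(i)] a list of sketches such that, for each $Q$, under one of them every $Q'$ matching $Q$ has $\|\xi_{Q'}-\xi_Q\|\le\nu c_Q$;
\item[(ii)] a deterministic procedure that computes $\tilde\xi_Q=(\tilde m_Q,\tilde c_Q)$ with $\|\tilde\xi_Q-\xi_Q\|\le\nu c_Q$.
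\end{itemize}
Let $\pi$ be the average over the list of the distributions from Theorem~\ref{thm:cover}. Let $M$ now be the length of the list times the largest bound from that theorem. Define the importance weight $\omega(Q)=k^{-n}/\pi(Q)$. Then each $Q$ lies in a set $G_Q$ such that
\begin{equation}\label{eq:visible}
\|\xi_{Q'}-\xi_Q\|\le\nu c_Q\quad\text{and}\quad\omega(Q')\le M\Pr[G_Q]\qquad\text{for all }Q'\in G_Q .
\end{equation}
The algorithm does not need to know these sets. Each of its first three steps uses fresh samples from $\pi$.

\begin{enumerate}
\item Draw $K=\lceil M(N+5)\rceil$ traversals, called \emph{centers}. For a center $t$ and a power of two $\tau\in[k^{-n},2M]$, let
\[
A_{t,\tau}=\{Q:\ \|\tilde\xi_Q-\tilde\xi_t\|\le5\nu\tilde c_t\ \text{ and }\ \omega(Q)\le\tau\}.
\]
\item Estimate each $\Pr[A_{t,\tau}]/\tau$ with additive error $1/(8M)$. Let $\tau_t$ be the largest $\tau$ whose estimate is at least $1/(4M)$, and let $A_t=A_{t,\tau_t}$.
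\item Let $\deg(Q)$ be the number of centers $t$ with $Q\in A_t$. Estimate each $p_t=k^{-n}\sum_{Q\in A_t}1/\deg(Q)$ with relative error $\delta$.
\item Scan the centers by increasing $\tilde c_t$, starting with $T=\emptyset$. If $T$ has a point within $\frac\eps2\tilde c_t$ of $\tilde m_t$, add the estimate of $p_t$ to the weight of the first such point. Otherwise insert $\tilde m_t$ with this estimate as its weight.
\end{enumerate}

\begin{theorem}\label{thm:general}
Assume (i) and (ii). With $(MN)^{O(1)}/\delta^2$ samples, the algorithm returns an $(\eps,\delta)$-distribution with probability at least $9/10$. Its size is that of some $(\eps/4)$-separated family.
\end{theorem}

\begin{proof}
By~\eqref{eq:visible}, $\pi(G_Q)\ge1/M$. There are at most $k^n\le e^N$ sets $G_Q$, so with probability at least $1-e^{-5}$ each contains a center. The number $\Pr[A_{t,\tau}]/\tau$ is the mean under $\pi$ of $\mathbf 1_{A_{t,\tau}}\,\omega/\tau\in[0,1]$. By Hoeffding's inequality, $(MN)^{O(1)}$ samples make all estimates in Step 2 correct with probability $24/25$. Assume that both events occur.

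We claim that $Q\in A_t$ whenever the center $t$ lies in $G_Q$. Every $Q'\in G_Q$ has $\|\tilde\xi_{Q'}-\xi_Q\|\le2.1\nu c_Q$. Hence $\|\tilde\xi_{Q'}-\tilde\xi_t\|\le4.2\nu c_Q\le5\nu\tilde c_t$. Let $\tau$ be the least power of two that is at least $M\Pr[G_Q]$. By~\eqref{eq:visible}, $G_Q\subseteq A_{t,\tau}$, so $\Pr[A_{t,\tau}]/\tau\ge1/(2M)$. Therefore $\tau_t\ge\tau$ and $Q\in A_t$. So the sets $A_t$ cover all traversals. Taking $Q=t$ shows that every $\tau_t$ is defined.

The choice of $\tau_t$ gives $\Pr[A_t]\ge\tau_t/(8M)$, and so $p_t\ge\tau_t/(8MK)$. Also $p_t$ is the mean under $\pi$ of $\mathbf 1_{A_t}\,\omega/\deg\in[0,\tau_t]$. By Chernoff's bound, $O(MK\log K/\delta^2)$ samples make all estimates in Step 3 correct with probability $24/25$.

To define $\varphi(Q)$, choose a uniformly random center $t$ with $Q\in A_t$, and take the point of $T$ that received its weight. For a random $Q$, center $t$ is chosen with probability exactly $p_t$. So all weights have relative error at most $\delta$. If $Q\in A_t$, then $\tilde c_t\le\frac{1+\nu}{1-5\nu}c_Q\le1.1c_Q$, and therefore
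\[
\|\varphi(Q)-m_Q\|\le\nu c_Q+\big(5\nu+\tfrac\eps2\big)\tilde c_t\le\eps c_Q .
\]
Finally, two inserted centers $t,t'$ have $\|\tilde m_t-\tilde m_{t'}\|>\frac\eps2\max\{\tilde c_t,\tilde c_{t'}\}$. By (ii), this implies $\|m_t-m_{t'}\|>\frac\eps4\max\{c_t,c_{t'}\}$.
\end{proof}

\subsection{Application to the Geometric Median}

\begin{theorem}\label{thm:main}
Let $\cP$ consist of $n$ uncertain points in $\R^d$ with $k$ locations each. In time
\[
(nk/\eps)^{O(\min\{d,1/\eps^2\})}\,d^2/\delta^2
\]
we can compute a weighted set $T$ that, with probability at least $9/10$, is an $(\eps,\delta)$-distribution of the geometric median. It has $k^{O(1/\eps^2)}$ points, and it is no larger than any $(\eps/8)$-support of $\cP$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:sketch}, with $\eps/800$ in place of $\eps$, provides (i) and (ii). For its sketches, Theorem~\ref{thm:cover} gives $M=(N/\eps)^{O(\db)}$. Now apply Theorem~\ref{thm:general}, and bound the size with Theorem~\ref{thm:size}.
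\end{proof}

\subsection{Application to Robust Regression}

Now let each location be a labeled example $(a,b)\in\R^d\times\R$ with $\|a\|\le1$. For $\lambda>0$, the regularized least absolute deviation estimator is
\[
m_Q=\arg\min_x\ \frac1n\sum_i|\ip{a_i}{x}-b_i|+\frac\lambda2\|x\|^2 .
\]
It always lies in the ball of radius $1/\lambda$, so we use the scale $c_Q=1/\lambda$.

\begin{theorem}\label{thm:reg}
With probability at least $9/10$, we can compute an $(\eps,\delta)$-distribution of this estimator with $k^{O(1/\eps^2)}$ points in time $(nk/\eps)^{O(\min\{d,1/\eps^6\})}d^2/\delta^2$.
\end{theorem}

\begin{proof}
By scaling $x$ and the labels we may assume $\lambda=1$. Let $\rho=\eps/500$. Let $F_Q$ be the objective with $|\cdot|$ replaced by Huber's loss $\psi$ at scale $h=\rho^2$. Both objectives are $1$-strongly convex, and their difference lies in $[0,h/2]$. So their minimizers are within $\rho$ of each other, and
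\begin{equation}\label{eq:reg}
\|m_Q-z\|\le\rho+\|\nabla F_Q(z)\|\qquad\text{for all }z.
\end{equation}
We have $\nabla F_Q(z)=z+\frac1nX_z(Q)$, where $X_z(a,b)=\psi'(\ip az-b)\,a$ has norm at most $1$. This gradient is $(2/\rho^2)$-Lipschitz, and its zero lies in the convex hull of the vectors $\pm a_i$. Use Maurey's lemma, or Carath\'eodory's theorem with rounded coefficients, to approximate this zero within $\rho^3/2$. We obtain a list of $(N/\eps)^{O(\min\{d,1/\eps^6\})}$ points that contains, for every $Q$, a point $z$ with $\|\nabla F_Q(z)\|\le\rho$.

Returning the first such $z$ gives (ii). For (i), take for each listed $z$ the sketch with $X=X_z$ and $\alpha=\rho$. If $d\le1/\eps^6$, use instead the positive and negative parts of the coordinates of $X_z$ as scalars, with $\eta=\rho$. Under the sketch of a point $z$ as above, a matching $Q'$ has $\|\nabla F_{Q'}(z)\|\le2\rho$. So $\|m_{Q'}-m_Q\|\le5\rho$ by~\eqref{eq:reg}, and Theorem~\ref{thm:general} applies.

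For the size, choose subgradients of the $n$ losses at $m_Q$ whose average is $-m_Q$. For at least half of the $s$-tuples from $Q$, their average over the tuple is within $2/\sqrt s$ of $-m_Q$. By strong convexity, the estimator of such a tuple is within $2/\sqrt s$ of $m_Q$. If $s\ge256/\eps^2$, no tuple can serve two members of an $(\eps/4)$-separated family. So the family has at most $2k^s$ members.
\end{proof}

\section{Conclusion}

In every dimension, the distribution of the geometric median of uncertain points has a representation whose size depends only on $k$ and $\eps$. For fixed $\eps$ or fixed $d$, all its probabilities can be computed with relative error in polynomial time. The Tukey median has no such algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Appendix~\ref{app:tukey}). Two questions remain. Our lower bound on the running time uses large $k$, so time $k^{O(1/\eps^2)}\operatorname{poly}(n,d,1/\delta)$ may be possible. We also do not know whether randomization is needed.

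\appendix

\section{Hardness for the Tukey Median}\label{app:tukey}

The Tukey depth of $x$ is the least number of points of $Q$ in a closed halfspace containing $x$. As usual, we take the Tukey median $m_Q$ to be the centroid of the set of deepest points. Again $c_Q=\cost(m_Q,Q)$.

\begin{theorem}\label{thm:tukey}
Computing a $(\frac1{10},\frac12)$-distribution of the Tukey median is NP-hard for $d=4$ and $k=3$.
\end{theorem}

\begin{proof}
We reduce from three-dimensional matching, which is NP-complete even if each element lies in at least one and at most three triples~\cite{GJ}. Let the triples be $(i,x,y)\in[\ell]^3$. Let $P_i\subset\R^3$ consist of the points $(x,y,1)$ for the triples with first entry $i$, repeated if needed so that $k=3$.

A traversal is a perfect matching exactly when, for each $j\in[\ell]$, at least $j$ of its points have $x\le j+\frac13$, at least $\ell-j+1$ have $x\ge j-\frac13$, and the same holds for $y$. Write these $4\ell$ conditions as $|Q\cap H_j|\ge b_j$, where $H_j=\{q:\ip{v_j}{q}\ge0\}$. The integer normals $v_j$ are pairwise non-parallel, and no location lies on the boundary of an $H_j$.

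\emph{Encoding the conditions by depth.}
For each $j$ choose a group of $b_j+2$ pairwise non-parallel vectors orthogonal to $v_j$ and to no other normal. We also require that three vectors are linearly independent unless they all come from one group. Each new vector must avoid only polynomially many lines in its plane, so a greedy choice has polynomially bounded integer coordinates. For each vector $p$ of group $j$, add the pair of certain points $\pm p-\zeta v_j$, where $\zeta>0$ is a small enough inverse polynomial. Let $\tau+2$ be the total number of pairs.

Let $v$ be a unit vector. The halfspace $\{q:\ip vq\ge0\}$ misses both points of a pair exactly when $|\ip vp|<\zeta\ip v{v_j}$. If it misses at most two pairs, it contains at least $\tau$ points. If it misses three or more, then by linear independence they all belong to one group $j$. Then $v$ is so close to $v_j/\|v_j\|$ that the halfspace contains the same uncertain locations as $H_j$. So it contains at least $\tau-b_j+|Q\cap H_j|$ points, and $H_j$ itself contains exactly this many. Hence the depth $\Delta$ of the origin is at least $\tau$ if and only if $Q$ is a perfect matching.

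\emph{Encoding depth by location.}
Scale all points into the unit ball of $\R^3\times\{0\}\subset\R^4$. Let $W$ exceed their number. Add $W$ certain points at the origin, and $W+\tau-1$ at $e_4=(0,0,0,1)$. Points off the segment from $0$ to $e_4$ have depth less than $W$. The origin has depth $W+\Delta$, and $e_4$ has depth $W+\tau-1$.

An interior point $te_4$ of the segment has the smaller of these two depths. Indeed, every halfspace containing it contains an endpoint. The two values are attained by $\{q:q_4\ge t\}$ and by $\{q:\ip vq+\zeta'(t-q_4)\ge0\}$, where $v$ attains $\Delta$ and $\zeta'>0$ is small.

So $m_Q=0$ if $Q$ is a perfect matching, and otherwise $m_Q\in\{e_4/2,\,e_4\}$. Always $c_Q\le2$. In a $(\frac1{10},\frac12)$-distribution, every median is within $\frac15$ of $T$. Since weights are positive and have relative error, every point of $T$ is also within $\frac15$ of some median. Thus a perfect matching exists if and only if $T$ has a point with last coordinate at most $\frac15$.
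\end{proof}

\end{document}
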